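\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\cl}[1]{\texttt{#1}}
\newcommand{\cm}[1]{\texttt{#1}$^{*}$}

\begin{document}

\title[Isogeny-torsion graphs]{A short proof of the classification of isogeny-torsion graphs over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiloyan and Lozano-Robledo proved that the $\Q$-isogeny classes of elliptic curves over $\Q$ give rise to exactly $52$ isogeny-torsion graphs, of which $16$ occur with complex multiplication. We give a short proof. In a basis of eigenvectors for complex conjugation, one formula describes the torsion subgroup of every curve in a class. The configurations that were originally excluded by searching a database of $2$-adic images, or by means of a curve of genus $13$, all lead to the classical equations $z^2=r^4+kr^2+1$ with $k=0,1,6$.
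\end{abstract}

\maketitle

\section{Introduction}

Mazur's theorem lists the fifteen groups that occur as the torsion subgroup of an elliptic curve over $\Q$. Isogenous curves need not have the same torsion subgroup, and this article is about how these groups can be distributed over an isogeny class. Curves, isogenies and isomorphisms are defined over $\Q$ unless we say otherwise. A subgroup is \emph{rational} if it is stable under $G=\operatorname{Gal}(\overline\Q/\Q)$, and an isogeny is \emph{cyclic} if its kernel is.

Let $\E$ be an isogeny class. Its \emph{isogeny graph} has the curves of $\E$, up to isomorphism, as vertices, and two of them are joined by an edge marked $p$ when they are related by an isogeny of prime degree $p$. Writing the group $E(\Q)_{\mathrm{tors}}$ at each vertex $E$ gives the \emph{isogeny-torsion graph}. The \emph{degree} $N$ of $\E$ is the largest degree of a cyclic isogeny between curves of $\E$. As in \cite{CLR}, we write $[a]$ for $\Z/a\Z$ and $[a,b]$ for $\Z/a\Z\times\Z/b\Z$.

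\begin{example}\label{ex}
The class \cl{32.a} of \cite{LMFDB} has degree $4$. It consists of $y^2=x^3-x$, with torsion $[2,2]$, and the three $2$-isogenous curves
\[
y^2=x^3+6x^2+x,\qquad y^2=x^3+4x,\qquad y^2=x^3-6x^2+x,
\]
with torsion $[4]$, $[4]$ and $[2]$. The first and third have the same discriminant. We will see that the two groups $[4]$ force these discriminants to agree up to a square, and that the analogous agreement is impossible in degrees $8$, $12$ and $16$.
\end{example}

We prove the following two theorems of \cite{CLR}. The second is the main one.

\begin{thm}\label{thm-graphs}
Exactly $26$ isogeny graphs occur over $\Q$, one for each degree $N$ in Tables \ref{tab-L}--\ref{tab-S}. Eleven of them occur for curves with complex multiplication (CM), and $L_4$ occurs only for such curves.
\end{thm}

\begin{thm}\label{thm-main}
Up to isomorphism, exactly $52$ isogeny-torsion graphs occur over $\Q$. They are the $23$ graphs of type $L_k$, the $13$ of type $T_k$, the $12$ of type $R_k$ and the $4$ of type $S$ in Tables \ref{tab-L}--\ref{tab-S}. Exactly $16$ of them, those marked with an asterisk, occur for curves with CM.
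\end{thm}

Both theorems rest on the determination of the degrees of cyclic isogenies over $\Q$, in which the decisive step is due to Mazur \cite{Mazur} and the last to Kenku \cite{Kenku}. From there, the proof of Theorem \ref{thm-main} in \cite{CLR}, which is the only one we know of, treats each graph in turn. It searches the Rouse--Zureick-Brown database \cite{RZB} several times, factors division polynomials by computer, and finds the rational points on a curve of genus $13$ by applying Chabauty's method to a quotient. Here the case analysis is replaced by one formula (Proposition \ref{prop-torsion}). The database searches and the curve of genus $13$ are replaced by one statement about discriminants (Proposition \ref{prop-disc}), which is proved by hand, and the division polynomials by reduction at $2$ and $3$.

Several of our tools come from earlier work. The tree of lattices is described by Serre \cite{Serre}, and stable lattices were used by Katz \cite{Katz} to study torsion in an isogeny class. Barrios, Gonz\'alez-Jim\'enez and Novak \cite{BGN} showed that an isogeny graph is the product of its $p$-primary parts, and that over a field with a real embedding it is determined by its degree. This gave a new proof of Theorem \ref{thm-graphs}. Section \ref{sec-graphs} reproves the case of their results that we need, in coordinates suited to computing torsion. Complex conjugation already appears in \cite[\S9]{CLR}, where it excludes one configuration. Discriminants of curves with an isogeny are studied modulo squares, for other purposes, in \cite{Abd} and \cite{GJ}.

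Section \ref{sec-tables} contains the tables, and Section \ref{sec-CM} finds the degrees of the CM classes. Section \ref{sec-prelim} states the results we quote, and Section \ref{sec-lemmas} proves three elementary lemmas. We determine the isogeny graphs in Section \ref{sec-graphs} and the torsion at their vertices in Section \ref{sec-torsion}. The classification is read off in Section \ref{sec-LR} when $4\nmid N$, and in Section \ref{sec-TS} when $4\mid N$.

\begin{remark}
As in \cite{CLR}, the existence of each graph is shown by an example from \cite{LMFDB}, and we use the examples found in \cite{CLR}. The proof that no other graph occurs does not use them, and it makes no distinction between curves with and without CM.
\end{remark}

\section{Tables}\label{sec-tables}

We keep the names of the graphs from \cite{CLR}. The graph $L_k$ is a path with $k$ vertices, whose groups we list in order. The graph $R_k$ is a ladder with $k$ vertices, and we list the two ends of each rung consecutively. The rungs have degree $2$ if $N$ is even; otherwise their degree is a prime factor of $N$ that divides the order of none of the listed groups. For $N=2^n$ with $n\ge2$, the graph $T_{2n}$ is the following comb of $2$-isogenies.
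\begin{equation}\label{eq-comb}
\begin{tikzcd}[row sep=small]
 & F_1 \arrow[d,no head] & & F_{n-1} \arrow[d,no head] & \\
E_0 \arrow[r,no head] & E_1 \arrow[r,no head] & \cdots \arrow[r,no head] & E_{n-1} \arrow[r,no head] & E_n
\end{tikzcd}
\end{equation}
We list its groups in the order $(E_0,\dots,E_n;F_1,\dots,F_{n-1})$. (The order in \cite{CLR} is $E_1,E_0,F_1,E_2,F_2,\dots,E_n$.) The graph $S$ consists of two copies of $T_4$, with corresponding vertices joined by $3$-isogenies.

The $52$ graphs in the tables are pairwise non-isomorphic. Indeed, two graphs with the same $N$ have different multisets of groups, except for those of \cl{1230.f} and \cl{15.a}, which differ in whether $[8]$ is adjacent to the central vertex. An asterisk means that the example has CM.

\begin{table}[ht]
\small
\begin{tabular}{|c|c|l|l|}
\hline
$N$ & Graph & Torsion & Example\\ \hline
$1$ & $L_1$ & $([1])$ & \cl{37.a}\\ \hline
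$2$ & $L_2(2)$ & $([2],[2])$ & \cm{256.a}\\ \hline
$3$ & $L_2(3)$ & $([1],[1])$ & \cm{225.c}\\
 & & $([3],[1])$ & \cm{108.a}\\ \hline
$5$ & $L_2(5)$ & $([1],[1])$ & \cl{75.c}\\
 & & $([5],[1])$ & \cl{38.b}\\ \hline
$7$ & $L_2(7)$ & $([1],[1])$ & \cl{208.d}\\
 & & $([7],[1])$ & \cl{26.b}\\ \hline
$11,13,17,19$ & $L_2(N)$ & $([1],[1])$ & \cm{121.b}, \cl{147.b}, \cl{14450.b}, \cm{361.a}\\ \hline
$37,43,67,163$ & $L_2(N)$ & $([1],[1])$ & \cl{1225.b}, \cm{1849.b}, \cm{4489.b}, \cm{26569.a}\\ \hline
$9$ & $L_3(9)$ & $([1],[1],[1])$ & \cl{175.b}\\
 & & $([3],[3],[1])$ & \cl{19.a}\\
 & & $([9],[3],[1])$ & \cl{54.b}\\ \hline
$25$ & $L_3(25)$ & $([1],[1],[1])$ & \cl{99.d}\\
 & & $([5],[5],[1])$ & \cl{11.a}\\ \hline
$27$ & $L_4$ & $([1],[1],[1],[1])$ & \cm{432.e}\\
 & & $([3],[3],[3],[1])$ & \cm{27.a}\\ \hline
\end{tabular}
\smallskip
\caption{The $23$ linear graphs.}\label{tab-L}
\end{table}

\begin{table}[ht]
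\small
\begin{tabular}{|c|c|l|l|}
\hline
$N$ & Graph & Torsion & Example\\ \hline
$4$ & $T_4$ & $([2],[2,2],[2];\ [2])$ & \cm{288.d}\\
 & & $([4],[2,2],[2];\ [2])$ & \cm{64.a}\\
 & & $([4],[2,2],[2];\ [4])$ & \cm{32.a}\\ \hline
$8$ & $T_6$ & $([2],[2,2],[2,2],[2];\ [2],[2])$ & \cl{126.a}\\
 & & $([4],[2,2],[2,2],[2];\ [2],[2])$ & \cl{63.a}\\
 & & $([4],[2,4],[2,2],[2];\ [4],[2])$ & \cl{24.a}\\
 & & $([8],[2,4],[2,2],[2];\ [4],[2])$ & \cl{21.a}\\ \hline
$16$ & $T_8$ & $([2],[2,2],[2,2],[2,2],[2];\ [2],[2],[2])$ & \cl{45.a}\\
 & & $([4],[2,2],[2,2],[2,2],[2];\ [2],[2],[2])$ & \cl{75.b}\\
 & & $([4],[2,4],[2,4],[2,2],[2];\ [4],[4],[2])$ & \cl{195.a}\\
 & & $([8],[2,4],[2,4],[2,2],[2];\ [4],[4],[2])$ & \cl{1230.f}\\
 & & $([4],[2,4],[2,4],[2,2],[2];\ [4],[8],[2])$ & \cl{15.a}\\
 & & $([8],[2,8],[2,4],[2,2],[2];\ [8],[4],[2])$ & \cl{210.e}\\ \hline
\end{tabular}
\smallskip
\caption{The $13$ graphs of type $T_k$.}\label{tab-T}
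\end{table}

\begin{table}[ht]
\small
\begin{tabular}{|c|c|l|l|}
\hline
$N$ & Graph & Torsion & Example\\ \hline
$6$ & $R_4(6)$ & $([2],[2],[2],[2])$ & \cm{144.a}\\
 & & $([6],[6],[2],[2])$ & \cm{36.a}\\ \hline
$10$ & $R_4(10)$ & $([2],[2],[2],[2])$ & \cl{150.a}\\
 & & $([10],[10],[2],[2])$ & \cl{66.c}\\ \hline
$14$ & $R_4(14)$ & $([2],[2],[2],[2])$ & \cm{49.a}\\ \hline
$15$ & $R_4(15)$ & $([1],[1],[1],[1])$ & \cl{400.d}\\
 & & $([3],[3],[1],[1])$ & \cl{50.a}\\
 & & $([5],[5],[1],[1])$ & \cl{50.b}\\ \hline
$21$ & $R_4(21)$ & $([1],[1],[1],[1])$ & \cl{1296.f}\\
 & & $([3],[3],[1],[1])$ & \cl{162.b}\\ \hline
$18$ & $R_6$ & $([2],[2],[2],[2],[2],[2])$ & \cl{98.a}\\
 & & $([6],[6],[6],[6],[2],[2])$ & \cl{14.a}\\ \hline
\end{tabular}
\smallskip
\caption{The $12$ rectangular graphs.}\label{tab-R}
\end{table}

\begin{table}[ht]
\small
\begin{tabular}{|c|c|l|l|l|}
\hline
$N$ & Graph & First copy of $T_4$ & Second copy of $T_4$ & Example\\ \hline
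$12$ & $S$ & $([2],[2,2],[2];\ [2])$ & $([2],[2,2],[2];\ [2])$ & \cl{240.b}\\
 & & $([4],[2,2],[2];\ [2])$ & $([4],[2,2],[2];\ [2])$ & \cl{150.b}\\
 & & $([6],[2,6],[6];\ [6])$ & $([2],[2,2],[2];\ [2])$ & \cl{30.a}\\
 & & $([12],[2,6],[6];\ [6])$ & $([4],[2,2],[2];\ [2])$ & \cl{90.c}\\ \hline
\end{tabular}
\smallskip
\caption{The $4$ graphs of type $S$.}\label{tab-S}
\end{table}

\section{Graphs in the CM case}\label{sec-CM}

\begin{prop}\label{prop-CM}
The degree of a class with CM is $2$, $3$, $4$, $6$, $11$, $14$, $19$, $27$, $43$, $67$ or $163$.
\end{prop}

\begin{proof}
Besides $0$ and $1728$, there are eleven rational CM $j$-invariants \cite[Appendix A, \S3]{ATAEC}. Each occurs in one of our examples:
\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$j$ & Class & $N$ & $j$ & Class & $N$\\ \hline
$20^3$ & \cl{256.a} & $2$ & $-32^3$ & \cl{121.b} & $11$\\
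$66^3$ & \cl{32.a} & $4$ & $-96^3$ & \cl{361.a} & $19$\\
$2\cdot30^3$ & \cl{36.a} & $6$ & $-960^3$ & \cl{1849.b} & $43$\\
$-15^3,\ 255^3$ & \cl{49.a} & $14$ & $-5280^3$ & \cl{4489.b} & $67$\\
$-3\cdot160^3$ & \cl{27.a} & $27$ & $-640320^3$ & \cl{26569.a} & $163$\\ \hline
\end{tabular}
\end{center}
A class containing one of these $j$-invariants is a quadratic twist of the class shown. It has the same degree, because quadratic twisting preserves rational subgroups.

In any other CM class, either all the curves have $j=0$ or all have $j=1728$, since isogenous curves have the same CM field. Their endomorphism ring over $\overline\Q$ is $\mathcal O=\Z[\zeta_3]$ or $\Z[i]$, respectively. If $C$ is a rational cyclic subgroup of such a curve $E$, then $E/C\cong E$ over $\overline\Q$, so $C=\ker\alpha$ for some $\alpha\in\mathcal O$. Complex conjugation takes $\ker\alpha$ to $\ker\bar\alpha$, so $\alpha\mathcal O=\bar\alpha\mathcal O$. No rational prime divides $\alpha$, as $C$ is cyclic. Hence $\alpha\mathcal O$ is $\mathcal O$ or the unique ramified prime. The kernel of that prime is rational, so $N$ is its norm, which is $3$ or $2$.
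\end{proof}

Exactly $16$ graphs in the tables have one of these eleven degrees, and each is listed with a CM example. The last assertion of Theorem \ref{thm-main} will therefore follow once the tables are known to be complete.

\section{Preliminaries}\label{sec-prelim}

We use two deep theorems.

\begin{thm}[Mazur \cite{Mazur}]\label{thm-mazur}
The torsion subgroup of an elliptic curve over $\Q$ is $[t]$ with $t\le10$ or $t=12$, or $[2,2t]$ with $t\le4$.
\end{thm}

\begin{thm}[{Mazur, Kenku and others; see \cite{Mazur}, \cite{Kenku} and \cite[\S9, Table 4]{LR}}]\label{thm-isog}
If $E/\Q$ has a rational cyclic subgroup of order $N$, then $N\le19$ or $N\in\{21,25,27,37,43,67,163\}$. If $N=27$, then $j(E)=-3\cdot160^3$. If $N=21$, then $j(E)$ is one of
\[
-3^2\cdot5^6/2^3,\qquad 3^3\cdot5^3/2,\qquad -3^2\cdot5^3\cdot101^3/2^{21},\qquad -3^3\cdot5^3\cdot383^3/2^7 .
\]
\end{thm}

The remaining facts are from textbooks. The reduction type of $E$ at a prime $\ell$ (good, multiplicative or additive) is an isogeny invariant. The prime-to-$\ell$ part of $E(\Q)_{\mathrm{tors}}$ has order at most $2\ell+1$ if the reduction is good, and at most $4$ if it is additive \cite[VII.3.1, VII.6.1]{AEC}.

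We write $u\sim v$ when $u/v$ is a nonzero rational square. The class of the discriminant $\Delta(E)$ modulo squares does not depend on the model, and is unchanged by quadratic twists. The curves
\begin{equation}\label{eq-2isog}
X\colon y^2=x(x^2+Ax+B)\qquad\text{and}\qquad X'\colon y^2=x(x^2-2Ax+A^2-4B)
\end{equation}
are related by dual $2$-isogenies, both with kernel $\langle(0,0)\rangle$, and we have $\Delta(X)\sim A^2-4B$ and $\Delta(X')\sim B$. Suppose that $A,B\in\Z$. Let $D(X)\subset\Q^\times/\Q^{\times2}$ consist of the classes of $1$, of $B$, and of the nonzero $x$-coordinates of rational points of $X$, and define $D(X')$ in the same way. Each class in $D(X)$ contains a divisor of $B$, and
\begin{equation}\label{eq-rank}
2^{\,2+\operatorname{rank}X(\Q)}=|D(X)|\cdot|D(X')|.
\end{equation}
See \cite[Chapter III, \S\S4--6]{ST}.

\section{Lemmas}\label{sec-lemmas}

The first lemma is classical. The case $k=0$ is Fermat's; see \cite[Chapter 4]{Mordell} for such equations.

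\begin{lemma}\label{lem-quartic}
If $k\in\{0,1,6\}$ and $r\in\Q^\times$, then $r^4+kr^2+1$ is not a square.
\end{lemma}

\begin{proof}
Take $A=k$ and $B=1$ in \eqref{eq-2isog}. The number $k^2-4\in\{-4,-3,32\}$ has a single prime factor $q$, so $D(X)\subseteq\{\pm1\}$ and $D(X')\subseteq\{\pm1,\pm q\}$. One of these sets has no negative element, because $x\ge0$ on $X(\mathbb R)$ if $k=0,1$, and on $X'(\mathbb R)$ if $k=6$. By \eqref{eq-rank}, the group $X(\Q)$ is finite, so its affine points are integral by the Nagell--Lutz theorem. If $z^2=r^4+kr^2+1$, then $(r^2,rz)$ and $(r^{-2},r^{-3}z)$ lie on $X$. Hence $r^2=1$ and $z^2=k+2\in\{2,3,8\}$, which is impossible.
\end{proof}

By a \emph{neighbor} of a curve we mean its quotient by a rational point of order $2$. Part (2) of the next lemma is a form of Landen's transformation.

\begin{lemma}\label{lem-disc}
\begin{enumerate}
\item If $X\colon y^2=(x-x_1)(x-x_2)(x-x_3)$ with $x_i\in\Q$, then $\Delta(X)\sim1$ and $\Delta\bigl(X/\langle(x_1,0)\rangle\bigr)\sim(x_1-x_2)(x_1-x_3)$.
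\item Let $X\colon y^2=x(x+\delta u^2)(x+\delta v^2)$ with $\delta,u,v\in\Q^\times$, and let $X'=X/\langle(0,0)\rangle$. The neighbors of $X$ other than $X'$ have $\Delta\sim\pm(u^2-v^2)$. The neighbors of $X'$ other than $X$ have $\Delta\sim\pm uv$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), move $x_1$ to $0$ and use \eqref{eq-2isog}. In (2), formula \eqref{eq-2isog} gives
\[
X'\colon y^2=x\bigl(x-\delta(u+v)^2\bigr)\bigl(x-\delta(u-v)^2\bigr).
\]
Now apply (1) to the nonzero roots of the two cubics.
\end{proof}

\begin{lemma}\label{lem-2127}
If $E$ has a rational cyclic subgroup $C$ of order $27$ (resp.\ $21$), then $E(\Q)$ has no point of order $9$ (resp.\ $7$).
\end{lemma}

\begin{proof}
If $|C|=27$, then $j(E)$ is an integer by Theorem \ref{thm-isog}. So the reduction at $2$ is good or additive, and the odd part of the torsion subgroup has order at most $5$.

If $|C|=21$, each of the four quotients of $E$ by subgroups of $C$ has a rational cyclic subgroup of order $21$. By Theorem \ref{thm-isog} their $j$-invariants are not integers. So these curves do not have CM, and their $j$-invariants are therefore distinct. One of them thus has $j=-3^2\cdot5^6/2^3$. The $3$-adic valuation of this $j=c_4^3/\Delta$ is neither negative nor divisible by $3$, so that curve has additive reduction at $3$. Then so does $E$, which rules out a point of order $7$.
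\end{proof}

\section{The possible isogeny graphs}\label{sec-graphs}

Fix $E\in\E$. Let $\Lambda_p$ be its $p$-adic Tate module and $V_p=\Lambda_p\otimes\Q_p$, so that $E[p^\infty]=V_p/\Lambda_p$. The homothety classes of lattices in $V_p$ are the vertices of a tree \cite[II.1]{Serre}. Two vertices are at distance $d$ when they have representatives $\Lambda\subseteq\Lambda'$ with $\Lambda'/\Lambda$ cyclic of order $p^d$, and the path between them consists of the intermediate lattices. These are $G$-stable if $\Lambda$ and $\Lambda'$ are. Hence the $G$-stable lattices form a subtree $\Gamma_p$. Its vertices correspond to the rational cyclic $p$-subgroups $\Lambda/\Lambda_p$ of $E$. By Theorem \ref{thm-isog}, it is finite, and is a point for almost all $p$.

\begin{lemma}\label{lem-product}
The isogeny graph of $\E$ is the Cartesian product of the trees $\Gamma_p$, and the diameter of $\Gamma_p$ is $v_p(N)$. If the $p$-coordinate of $E'\in\E$ is the class of $\Lambda$, then $E'[p^\infty]\cong V_p/\Lambda$ as $G$-modules.
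\end{lemma}

\begin{proof}
The action on differentials embeds $\operatorname{End}_\Q(E)$ in $\Q$, so this ring is $\Z$ even if $E$ has CM. Thus $\operatorname{Hom}_\Q(E',E'')$ is infinite cyclic for all $E',E''\in\E$. An isogeny is non-cyclic exactly when it is divisible by a prime, so the cyclic isogenies $E'\to E''$ are the two generators. It follows that each curve of $\E$ is $E/C$ for a unique rational cyclic subgroup $C$. Splitting $C$ into primary parts identifies $\E$ with the set of vertices of the product, and proves the last assertion. If the coordinates of two curves are at distances $d_p$, nested representatives show that the cyclic isogeny between the curves has degree $\prod p^{d_p}$. This gives the edges and the diameters.
\end{proof}

Now fix $p$ and put $n=v_p(N)$. A complex conjugation $\tau\in G$ acts on $V_p$ as an involution, of determinant $-1$ by the Weil pairing. Choose a basis $e,f$ of $V_p$ with $\tau e=e$ and $\tau f=-f$. For $i\in\Z$ put
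\[
e_i=p^{-i}e,\qquad U_i=\Z_pe_i\oplus\Z_pf,\qquad\text{and, if $p=2$,}\quad W_i=U_i+\Z_2\,\frac{e_i+f}{2}.
\]
The lattices $U_i$ form a line in the tree, and $W_i$ is the third vertex adjacent to $U_i$.

\begin{prop}\label{prop-shape}
After scaling $e$ by a power of $p$, the following holds. If $p$ is odd, $\Gamma_p$ is the path $U_0,\dots,U_n$. If $p=2$ and $n\ge2$, then $\Gamma_2$ is the comb with vertices $U_0,\dots,U_n$ and $W_1,\dots,W_{n-1}$.
\end{prop}

\begin{proof}
Let $\Lambda$ be a $\tau$-stable lattice, scaled so that $\Lambda\cap\Q_pf=\Z_pf$, and let $\Lambda\cap\Q_pe=\Z_pe_i$. The identity $2x=(x+\tau x)+(x-\tau x)$ gives $U_i\subseteq\Lambda\subseteq\frac12U_i$. For odd $p$ this means that $\Lambda=U_i$. So $\Gamma_p$ is a segment of the line, and its length is $n$.

For $p=2$, the lattice $\Lambda$ contains neither $e_i/2$ nor $f/2$, so it is $U_i$ or $W_i$. A curve has $0$, $1$ or $3$ rational points of order $2$, so each vertex of $\Gamma_2$ that is not a leaf has valence $3$. These vertices form a segment of the line, and $\Gamma_2$ consists of this segment and all the vertices adjacent to it. As the diameter is $n$, the segment can be numbered $U_1,\dots,U_{n-1}$.
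\end{proof}

If $p=2$ and $n\le1$, then $\Gamma_2$ is a point or an edge. Hence $N$ determines the isogeny graph. The $26$ values of $N$ allowed by Theorem \ref{thm-isog} give the $26$ graphs in the tables, and $N=27$ forces a CM $j$-invariant. Together with Proposition \ref{prop-CM} and the examples, this proves Theorem \ref{thm-graphs}.

\section{The torsion subgroup at each vertex}\label{sec-torsion}

In this section $p$ is odd, or $p=2$ and $n\ge2$. By Lemma \ref{lem-product}, the $p$-primary torsion of a curve depends only on its $p$-coordinate. Fix the other coordinates, and let $E_i$ and $F_i$ be the curves with $p$-coordinates $U_i$ and $W_i$. For $p=2$ they are arranged as in \eqref{eq-comb}.

Since $U_0$ and $U_n$ are stable, there are functions $a,b,c,d\colon G\to\Z_p$ with
\[
(\sigma-1)e=a(\sigma)\,e+p^nc(\sigma)\,f,\qquad(\sigma-1)f=b(\sigma)\,e+d(\sigma)\,f .
\]
Since $U_{-1}$ and $U_{n+1}$ are not stable, each of $b$ and $c$ takes a unit value. Put
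\[
m=\min_{\sigma\in G}v_p(a(\sigma))\in\{0,1,\dots,\infty\},\qquad m_i=\min(m,\,n-i).
\]
If $p=2$, then $a$ and $d$ take even values, because the determinant $(1+a)(1+d)-2^nbc$ is a unit. In particular $m\ge1$ in this case.

\begin{prop}\label{prop-torsion}
\begin{enumerate}
\item If $p$ is odd, then $E_i(\Q)[p^\infty]\cong[p^{m_i}]$ for $0\le i\le n$.
\item If $p=2$, the $2$-primary rational torsion subgroups are
\[
E_0\colon[2^{m_0}],\qquad E_n\colon[2],\qquad E_i\colon[2,2^{m_i}],\qquad F_i\colon[2^{m_i}]\qquad(0<i<n),
\]
with the following two exceptions.
\begin{enumerate}
\item[(B)] If $m<n$ and $a/2^m\equiv b\pmod2$ on $G$, the group at $E_0$ is $[2^{m+1}]$.
\item[(C)] If $m<n$ and $a/2^m\equiv c\pmod2$ on $G$, the group at $F_{n-m}$ is $[2^{m+1}]$.
\end{enumerate}
\item If both exceptions occur, then $\Delta(E_0)\sim\Delta(E_n)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Lambda$ be $U_i$ or $W_i$. A vector $x\in V_p$ gives a rational point of $V_p/\Lambda$ if and only if $(\sigma-1)x\in\Lambda$ for all $\sigma$. Taking $\sigma=\tau$ shows that the $f$-coordinate of $x$ must lie in $\frac12\Z_p$. So, up to multiplication by a unit, the only candidates are the points $p^{-k}e_i$ with $k\ge0$ and, when $p=2$, the points $2^{-k}e_i+f/2$. The point $p^{-k}e_i$ has order $p^k$, and
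\begin{equation}\label{eq-key}
(\sigma-1)\,p^{-k}e_i=p^{-k}a\cdot e_i+p^{n-i-k}c\cdot f .
\end{equation}
As $c$ takes a unit value, this point is rational on $E_i$ exactly when $k\le m_i$. This proves (1). Now let $p=2$.

\emph{The curves $E_i$ with $i\ge1$.} Here $(\sigma-1)f/2=2^{i-1}b\,e_i+(d/2)f\in U_i$. So $f/2$ is rational, and the group is $\langle f/2\rangle\oplus\langle2^{-m_i}e_i\rangle$.

\emph{The curve $E_0$.} It remains to test $P_k=2^{-k}e+f/2$. We have
\[
(\sigma-1)P_k\equiv(2^{-k}a+b/2)\,e+2^{n-k}c\,f\pmod{U_0}.
\]
As $b$ takes an odd value, the first coefficient is integral for all $\sigma$ exactly when $k=m+1$ and $a/2^m\equiv b\pmod2$. The second is integral for all $\sigma$ exactly when $k\le n$. So some $P_k$ is rational precisely in case (B). The group is then generated by $P_{m+1}$, whose double is $2^{-m}e$.

\emph{The curves $F_i$.} Here $f/2\equiv e_i/2\pmod{W_i}$, so only the points $2^{-k}e_i$ need testing. Those with $k\le m_i$ are rational. Let $k>m_i$, so that the two coefficients in \eqref{eq-key} are not always both integral. The vector \eqref{eq-key} lies in $W_i$ if and only if these coefficients lie in $\frac12\Z_2$ and are congruent modulo $\Z_2$. If this holds for all $\sigma$, then each coefficient has minimal valuation $-1$, that is, $m-k=n-i-k=-1$. So the point is rational exactly when $k=m+1$, $i=n-m$ and $a/2^m\equiv c\pmod2$. This is case (C), and (2) is proved.

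Finally, $G$ acts on $E_0[2]\cong U_0/2U_0$ by $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and on $E_n[2]\cong U_n/2U_n$ by $\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$. If (B) and (C) both hold, then $b\equiv c\pmod2$, so $\Q(E_0[2])=\Q(E_n[2])$. The $2$-division field of a curve with a rational point of order $2$ is $\Q(\sqrt\Delta)$, and (3) follows.
\end{proof}

\section{Linear graphs $L_k$ and rectangular graphs $R_k$}\label{sec-LR}

Suppose that $4\nmid N$. If $N$ is odd, no curve in $\E$ has a rational point of order $2$. If $N$ is even, then $\Gamma_2$ is an edge, so every curve has exactly one rational point of order $2$ and none of order $4$.

Take a curve whose coordinate at each odd prime is $U_0$. It has a rational cyclic subgroup of order $N$. By Proposition \ref{prop-torsion}(1), its torsion subgroup is cyclic, of an order $t$ with $t\mid N$ and $t\equiv N\pmod2$. At each odd prime $p$ we have $m_i=\min(v_p(t),n-i)$. Therefore \emph{the pair $(N,t)$ determines the isogeny-torsion graph}. Theorem \ref{thm-mazur} gives $t\le10$, and Lemma \ref{lem-2127} excludes $(N,t)=(27,9)$ and $(21,7)$. The following pairs remain.
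\[
\begin{array}{c|c|c|c|c|c|c|c|c|c}
N&1,11,13,17,19,37,43,67,163&2,14&3,21,27&5,25&7&9&15&6,18&10\\ \hline
t&1&2&1,3&1,5&1,7&1,3,9&1,3,5&2,6&2,10
\end{array}
\]
These $35$ pairs give the $23$ graphs of Table \ref{tab-L} and the $12$ graphs of Table \ref{tab-R}.

\section{Graphs of type $T_k$ and $S$}\label{sec-TS}

The remaining degrees are $N=4,8,12,16$. We use the notation of Section \ref{sec-torsion} with $p=2$.

\subsection{The configurations that do not occur}

\begin{prop}\label{prop-disc}
If $N=8$, $12$ or $16$, then $\Delta(E_0)\not\sim\Delta(E_n)$. Consequently, at most one of the exceptions \textup{(B)} and \textup{(C)} occurs.
\end{prop}

\begin{proof}
Suppose that $\Delta(E_0)\Delta(E_n)\sim1$. In each case we contradict Lemma \ref{lem-quartic}. We may replace $\E$ by a quadratic twist. The curves $E_1,\dots,E_{n-1}$ have full rational $2$-torsion, so their discriminants are squares.

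\emph{The case $N=8$.} Choose a model of $E_1$ with $E_2=E_1/\langle(0,0)\rangle$. As $\Delta(E_2)\sim1$, Lemma \ref{lem-disc}(1) shows that $E_1$ has the form $y^2=x(x+\delta u^2)(x+\delta v^2)$. By Lemma \ref{lem-disc}(2), we have $\Delta(E_0)\Delta(E_3)\sim\pm uv(u^2-v^2)$. So $w(w^2-1)\sim1$ for one of $w=\pm u/v$, and we can write $w(w-1)/(w+1)=r^2$ with $r\in\Q^\times$. Then $w$ is a rational root of $x^2-(r^2+1)x-r^2$, so the discriminant $r^4+6r^2+1$ is a square.

\emph{The case $N=16$.} Write $E_2\colon y^2=(x-x_1)(x-x_2)(x-x_3)$, where $E_1$ and $E_3$ are the quotients by $(x_1,0)$ and $(x_3,0)$. As $\Delta(E_1)\sim\Delta(E_3)\sim1$, Lemma \ref{lem-disc}(1) gives $x_1-x_2\sim x_1-x_3\sim x_2-x_3$. After a twist,
\[
x_1-x_2=u^2,\qquad x_2-x_3=v^2,\qquad x_1-x_3=w^2=u^2+v^2 .
\]
Moving $x_1$ or $x_3$ to $0$ gives the models $y^2=x(x+u^2)(x+w^2)$ and $y^2=x(x-v^2)(x-w^2)$ of $E_2$. By Lemma \ref{lem-disc}(2), we have $\Delta(E_0)\sim\pm uw$ and $\Delta(E_4)\sim\pm vw$. Hence $|u/v|=r^2$ with $r\in\Q^\times$, and $r^4+1=(w/v)^2$.

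\emph{The case $N=12$.} Here $n=2$. Write $E_1\colon y^2=x(x-x_1)(x-x_2)=x(x^2+Ax+B)$ with $F_1=E_1/\langle(0,0)\rangle$. By Lemma \ref{lem-disc}(1),
\[
\Delta(E_0)\Delta(E_2)\sim x_1(x_1-x_2)\cdot x_2(x_2-x_1)\sim-B .
\]
The curve $E_1$ has a rational subgroup $\{O,\pm P\}$ of order $3$, and $x(P)\in\Q^\times$. Twisting by $\delta$ multiplies $A$, $B$, $x(P)$ by $\delta$, $\delta^2$, $\delta$. So we may assume that $x(P)=1$ and $B=-s^2$ with $s\in\Q^\times$. The $3$-division polynomial $3x^4+4Ax^3+6Bx^2-B^2$ vanishes at $1$, which gives $4A=s^4+6s^2-3$. Therefore
\[
16(x_1-x_2)^2=16(A^2-4B)=(s^4+6s^2-3)^2+64s^2=(s^2+1)^3(s^2+9).
\]
Put $h=(s^2-3)/(2s)$. Then both
\[
h^2+4=\frac{(s^2+1)(s^2+9)}{4s^2}\qquad\text{and}\qquad h^2+3=\Bigl(\frac{s^2+3}{2s}\Bigr)^2
\]
are squares. By the first, $h=r-1/r$ for some $r\in\Q^\times$. By the second, $r^4+r^2+1=r^2(h^2+3)$ is a square.

The last assertion now follows from Proposition \ref{prop-torsion}(3).
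\end{proof}

\subsection{The configurations that remain}

By Proposition \ref{prop-torsion}(2), the value of $m\ge1$ gives a basic configuration of $2$-primary groups. If $m<n$, the order may then be doubled at $E_0$ or at $F_{n-m}$. By Proposition \ref{prop-disc}, it can be doubled at both only when $N=4$.

\begin{itemize}
\item[$T_4$.] Let $N=4$. For $m=1$ the basic configuration is $([2],[2,2],[2];[2])$, and zero, one or two leaves are doubled. For $m\ge2$ we get $([4],[2,2],[2];[2])$, which is already among these. This gives three graphs.

\item[$T_6$.] Let $N=8$. For $m=1$ and $m=2$ the basic configurations are the first and third $T_6$ rows of Table \ref{tab-T}. Each has an automorphism taking $E_0$ to $F_{3-m}$, so doubling gives just the second and fourth rows. For $m\ge3$ we get the fourth row again. This gives four graphs.

\item[$T_8$.] Let $N=16$. For $m=1$ the basic configuration is the first $T_8$ row. It has an automorphism taking $E_0$ to $F_3$, so doubling gives just the second row. For $m=2$ the basic configuration is the third row, and doubling at $E_0$ or $F_2$ gives the fourth or fifth. For $m=3$ the basic configuration is the sixth row. Doubling with $m=3$, or taking $m\ge4$, would give a rational point of order $16$, contrary to Theorem \ref{thm-mazur}. This gives six graphs.

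\item[$S$.] Let $N=12$. The $2$-primary groups on $\Gamma_2$ are as for $N=4$, except that two leaves cannot both be doubled. So they form one of the first two $T_4$ rows. By Proposition \ref{prop-torsion}(1), the $3$-primary groups on the edge $\Gamma_3$ are $([1],[1])$ or $([3],[1])$. The four combinations are the graphs of Table \ref{tab-S}.
\end{itemize}

Together with Section \ref{sec-LR}, this shows that every isogeny-torsion graph over $\Q$ is one of the $35+13+4=52$ graphs in the tables. Each of them is realized by the example beside it, and Section \ref{sec-CM} identifies the $16$ that occur with CM. Theorem \ref{thm-main} is proved. \qed

\end{document}
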